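\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\KK}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp Rates in Periodic Homogenization\\ for the Langevin Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the speed at which an inertial particle in a periodic force field
approaches Brownian motion under diffusive rescaling. In every dimension, for every
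$p\ge1$ and every non-constant bounded measurable drift, the $p$-Wasserstein distance
on path space is of exact order $\eps|\log\eps|$. For constant drifts the order is
$\eps|\log\eps|^{1/2}$. In the weak Wasserstein distance of Hairer and Pavliotis it is
always $\eps$. The main lower bound comes from a rigidity theorem: the large deviations
of the position are Gaussian only if the drift is constant.
\end{abstract}

\section{Introduction}

Let $x(t)\in\R^n$ be the position of a particle moving according to
\begin{equation}\label{e:main}
\tau\ddot x(t)=v(x(t))-\dot x(t)+\sigma\dot\beta(t)\;.
\end{equation}
Here $\tau,\sigma>0$, $\beta$ is a standard Brownian motion, and $v$ is a
$\mathbb Z^n$-periodic vector field. Once the mean motion is removed, the process
$\eps x(t/\eps^2)$ is close in law to a Brownian motion. We ask how close it is.

Homogenization for the overdamped equation is classical \cite{BLP}. For \eqref{e:main}
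with a gradient drift it goes back to \cite{PV,Rod}. Hairer and Pavliotis \cite{HP}
treated all smooth periodic drifts and proved the rate $\eps^\alpha$, for every
$\alpha<\frac12$, in two senses: in a weak Wasserstein distance, which tests one linear
functional of the path at a time, and in the Wasserstein distance for the scalar
paths $k\cdot x$. They asked about the Wasserstein distance for the whole path when $n>1$.
(We refer to their preprint of March 2004; the journal version gives upper bounds
in further metrics.)

Much has since been learnt about the Gaussian approximation of a single sum or time
average. Ye, Wang and Zhang \cite{YWZ} obtain the rate $t^{-1/2}$ in the
$1$-Wasserstein distance for time averages of equilibrium Langevin dynamics. For
vector-valued sums along geometrically ergodic chains, Zhang and Xie \cite{ZX} prove
the optimal rate for $p=1$ and slower rates for $p\ge2$. Hafouta \cite{Haf} derives
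transport estimates for weakly dependent scalar sums from Edgeworth expansions, and
Zaitsev \cite{Zai} derives them from bounds on cumulants.

For whole paths, the benchmark is the logarithmic coupling of Koml\'os, Major and
Tusn\'ady \cite{KMT}. It was extended to bounded scalar functionals of geometrically
ergodic chains by Merlev\`ede and Rio \cite{MR}, and to vector-valued cumulative
processes by Bashtova and Shashkin \cite{BS}. For a random walk, the logarithm cannot be
improved unless the steps are Gaussian. The reason, found by B\'artfai \cite{Bar} and
Erd\H os and R\'enyi \cite{ER}, is that increments over logarithmic windows reveal the
cumulant generating function. For a diffusion this does not settle the matter, since a
non-Gaussian process may well have exactly Gaussian large deviations.
Remark~\ref{r:example} shows that this really happens for some projections of
\eqref{e:main}, and that these projections converge faster. We are not aware of earlier
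lower bounds on path space for \eqref{e:main}.

Our aim is to find the exact order of convergence, assuming only that $v$ is bounded.
The upper bound $\eps|\log\eps|$ is deduced from \cite{BS}, by splitting the process on
$\R^{2n}$ rather than on the torus so as to get independent cycles. The upper bound
$\eps$ in the weak distance follows from a cumulant estimate which is uniform over all
linear functionals. The main new point is that $\eps|\log\eps|$ is a lower bound for
\emph{every} non-constant drift. To prove this we solve an inverse problem, similar in
spirit to those studied for effective Hamiltonians in \cite{TY}: we show that the scaled
cumulant generating function of the position is quadratic only when $v$ is constant.

Section~\ref{s:results} states the two theorems. Section~\ref{s:prelim} contains
the estimates on transfer operators, on the effective diffusivity and on weighted
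increments that their proofs require. The rigidity theorem is proved in
Section~\ref{s:rigid} and the rates in Section~\ref{s:proof}. We close in
Section~\ref{s:concl} with the questions that remain open.

\section{Notation and Results}\label{s:results}

Throughout, $v\colon\T^n\to\R^n$ is bounded and Borel measurable, and ``constant'' means
constant almost everywhere. By Girsanov's theorem, \eqref{e:main} has a weak solution
which is unique in law. We shall see that the Markov process
$\xi=(x\bmod\mathbb Z^n,\dot x)$ has a unique invariant probability measure $\mu$.
The initial condition is either deterministic or \emph{stationary}; the latter means
that $\xi(0)$ has law $\mu$ and $x(0)\in[0,1)^n$. Put $\bar v=\int v\,d\mu$ and
\begin{equation}\label{e:Z}
Z(t)=x(t)-x(0)-\bar vt+\tau\bigl(\dot x(t)-\dot x(0)\bigr)
=\int_0^t\bigl(v(x(s))-\bar v\bigr)\,ds+\sigma\beta(t)\;.
\end{equation}
The effective diffusivity and the scaled cumulant generating function are
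\[
\KK^2=\lim_{t\to\infty}\frac1t\operatorname{Cov}x(t)\;,\qquad
\Lambda(\theta)=\lim_{t\to\infty}\frac1t\log\E\,e^{\theta\cdot Z(t)}\;,\quad\theta\in\R^n\;.
\]
We show in Section~\ref{s:prelim} that these limits exist, that $\KK^2$ is positive
definite, and that $\Lambda$ is real analytic with Hessian $\KK^2$ at the origin. For
smooth $v$, $\KK^2$ is the matrix of \cite{HP}. We write $\KK$ for its positive square
root. The directions in which the large deviations are Gaussian form the cone
\[
\EE=\bigl\{k\in\R^n:\ \Lambda(sk)=\tfrac12s^2\,k\cdot\KK^2k\ \text{ for all }s\in\R\bigr\}\;.
\]

Fix $T>0$ and equip $\BB=C([0,T],\R^n)$ with the supremum norm. Let $\mu_\eps$ be the law
on $\BB$ of
\[
X^\eps(t)=\eps x(t/\eps^2)-\bar vt/\eps\;,
\]
and let $\mu_0$ be the law of $\KK W$, where $W$ is a standard Brownian motion. The
Wasserstein distance and the weak Wasserstein distance of \cite{HP} are
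\[
\WW_p(\nu_1,\nu_2)=\inf_{X_i\sim\nu_i}\bigl(\E\|X_1-X_2\|^p\bigr)^{1/p}\;,\qquad
\WW_p^{\rm w}(\nu_1,\nu_2)=\sup_{\ell\in\BB^*,\,\|\ell\|\le1}\WW_p(\ell_*\nu_1,\ell_*\nu_2)\;.
\]
For $k\in\R^n$ we denote by $\mu^k_\eps$ and $\mu_0^k$ the images of $\mu_\eps$ and
$\mu_0$ under $f\mapsto k\cdot f$. The notation $a_\eps\asymp b_\eps$ means that
$cb_\eps\le a_\eps\le Cb_\eps$ for all small $\eps$. Constants $c,C>0$ may change from
line to line and may depend on $n,v,\tau,\sigma,T,p,k$ and the initial condition, but
not on $\eps$.

\begin{theorem}\label{t:main}
Let $n\ge1$ and $1\le p<\infty$, and let $v$ be bounded and measurable.
\begin{enumerate}
\item[(i)] One has $\WW^{\rm w}_p(\mu_\eps,\mu_0)\asymp\eps$.
\item[(ii)] One has
\[
\WW_p(\mu_\eps,\mu_0)\asymp
\begin{cases}
\eps|\log\eps|&\text{if $v$ is not constant,}\\
\eps|\log\eps|^{1/2}&\text{if $v$ is constant.}
\end{cases}
\]
\item[(iii)] Let $|k|=1$. If $k\notin\EE$, then
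$\WW_p(\mu^k_\eps,\mu^k_0)\asymp\eps|\log\eps|$. If $k\in\EE$, then for small $\eps$
\[
c\,\eps|\log\eps|^{1/2}\le\WW_p(\mu^k_\eps,\mu^k_0)\le C\eps|\log\eps|\;,
\]
and the lower bound is the exact order whenever $k\cdot v$ is constant.
\end{enumerate}
\end{theorem}

The second theorem describes the exceptional cone.

\begin{theorem}\label{t:rigid}
The function $\Lambda$ is a quadratic form if and only if $v$ is constant. If $v$ is not
constant, then $\EE$ lies in the zero set of a non-zero homogeneous polynomial. If $v$ is
the gradient of a Lipschitz function on $\T^n$, then
$\EE=\{k:k\cdot v=0\text{ a.e.}\}$.
\end{theorem}

\begin{remark}
For a non-constant drift, (iii) thus gives the exact order in almost every direction.
It gives the exact order in every direction when $n=1$ or when $v$ is a gradient.
\end{remark}

\begin{remark}
The proof of (ii) gives more than moment bounds. There is a coupling whose error has an
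exponential tail beyond $C\eps|\log\eps|$, see \eqref{e:kmt}. If $v$ is not constant,
the error in every coupling exceeds $c\eps|\log\eps|$ with probability tending to one.
The L\'evy--Prokhorov distance is therefore also of exact order $\eps|\log\eps|$ for
such drifts.
\end{remark}

\section{Preliminary Estimates}\label{s:prelim}

The process $x(\tau t)$ solves \eqref{e:main} with $(\tau,v,\sigma)$ replaced by
$(1,\tau v,\sigma\sqrt\tau)$. We may therefore assume from now on that $\tau=1$. With
$y=\dot x$,
\begin{equation}\label{e:sys}
dx=y\,dt\;,\qquad dy=(v(x)-y)\,dt+\sigma\,d\beta\;.
\end{equation}
We write $\PP_\nu$ for the law of $\xi$ with initial law $\nu$, and $\PP_\xi$ when the
initial state is deterministic. Note that $Z(t)=\int_0^t(y-\bar v)\,ds+y(t)-y(0)$ is a
functional of the path of $\xi$, and so is $\beta$. Couplings will be composed by means
of the gluing lemma without further comment.

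\subsection{Transfer operators and the invariant measure}

Let $\gamma$ be the product of Lebesgue measure on $\T^n$ and the Gaussian law
$N(0,\frac{\sigma^2}2I)$, and let $\HH=L^2(\gamma)$. For a complex functional $F$ of the
path on $[0,1]$, set
\[
\|F\|_*=\sup_\xi\bigl(\E_\xi|F|^8\bigr)^{1/8}\;,\qquad
P_Ff(\xi)=\E_\xi\bigl[Ff(\xi(1))\bigr]\;.
\]
For $F=1$ we simply write $P$.

\begin{lemma}\label{l:HS}
There is an everywhere finite function $g\ge1$ in $L^4(\gamma)$ such that
\begin{equation}\label{e:HS}
|P_Ff(\xi)|\le\|F\|_*\,g(\xi)\,\|f\|_\HH\;.
\end{equation}
If $\|F\|_*<\infty$, then $P_F$ is a Hilbert--Schmidt operator on $\HH$ of norm at most
$C\|F\|_*$. If also $F>0$, its kernel is positive almost everywhere.
\end{lemma}

\begin{proof}
Let $\PP^0_\xi$ be the law for $v=0$, and let $D=d\PP_\xi/d\PP^0_\xi$ on $[0,1]$. As $v$
is bounded, all moments of $D$ and $D^{-1}$, under either law, are bounded uniformly in
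$\xi$.

Under $\PP^0_\xi$, the conditional law of $x(1)\in\R^n$ given $y(1)$ is Gaussian with a
fixed non-degenerate covariance. Its periodization has a density bounded above and
below. Hence the density $p^0(\xi,\xi')$ of $\xi(1)$ with respect to $\gamma$ is
comparable to the Mehler kernel $m(y,y')$ with correlation $r=e^{-1}$. The function
$m(y,\cdot)$ is bounded for each $y$. Moreover $m^3$ is integrable for
$\gamma\otimes\gamma$: in standardized variables, the quadratic form in this Gaussian
integral has eigenvalues $3/(1\pm r)-2$, which are positive since $r<\frac12$.

By H\"older's inequality,
\[
|P_Ff(\xi)|\le\bigl(\E^0_\xi|DF|^4\bigr)^{1/4}\bigl(\E^0_\xi|f(\xi(1))|^{4/3}\bigr)^{3/4}
\le\bigl(\E_\xi D^6\bigr)^{1/8}\|F\|_*\,\|p^0(\xi,\cdot)\|_{L^3(\gamma)}^{3/4}\|f\|_\HH\;.
\]
This is \eqref{e:HS}. The kernel of $P_F$ is
$p^0(\xi,\xi')\,\E^0_\xi[DF\,|\,\xi(1)=\xi']$, and \eqref{e:HS} bounds its $\HH$-norm in
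$\xi'$ by $\|F\|_*g(\xi)$. The other claims follow.
\end{proof}

We use Jentzsch's theorem \cite[Thm~V.6.6]{Sch}: for a compact integral operator on
$L^2$ with an a.e.\ positive kernel, the spectral radius is a positive simple
eigenvalue, its left and right eigenfunctions are a.e.\ positive, and all other
eigenvalues have smaller modulus.

\begin{proposition}\label{p:spec}
There is a unique invariant probability measure $\mu$. Its density with respect to
$\gamma$ is a.e.\ positive and lies in $\HH$. For $j\in\mathbb N$ and $t\ge0$,
\begin{equation}\label{e:mix}
\|P^jf-\mu(f)\|_\HH\le Ce^{-cj}\|f\|_\HH\;,\qquad
|\E_\xi f(\xi(t))-\mu(f)|\le Ce^{-ct}g(\xi)\|f\|_\infty\;.
\end{equation}
There is a real analytic function $\Lambda$ on $\R^n$ such that, if $\nu$ is a point mass
or has a density in $\HH$, then for each $\theta$
\begin{equation}\label{e:Lambda}
\log\E_\nu e^{\theta\cdot Z(t)}=t\Lambda(\theta)+O(1)\qquad(t\to\infty)\;.
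\end{equation}
Furthermore $D^2\Lambda(0)=\lim_{j\to\infty}j^{-1}\E_\mu Z(j)\otimes Z(j)$, and
\begin{equation}\label{e:growth}
\bigl|\Lambda(\theta)-\tfrac12\sigma^2|\theta|^2\bigr|\le2\|v\|_\infty|\theta|\;.
\end{equation}
\end{proposition}

\begin{proof}
Apply Jentzsch's theorem to $P$. Pairing $P1=1$ with the positive left eigenfunction
shows that the leading eigenvalue is $1$. The normalized left eigenfunction defines
$\mu$, and the first bound in \eqref{e:mix} follows. With \eqref{e:HS} it gives the
second bound at integer times. So $\mu$ is the only $P$-invariant probability measure.
It is then invariant at all times, and the second bound extends to real $t$.

Next let $P_\theta=P_F$ with $F=e^{\theta\cdot Z(1)}$. Since
$|Z(1)|\le2\|v\|_\infty+\sigma|\beta(1)|$, Lemma~\ref{l:HS} shows that $P_\theta$ is an
entire function of $\theta\in\mathbb C^n$. For real $\theta$, call its leading eigenvalue
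$e^{\Lambda(\theta)}$. It is simple and isolated, so $\Lambda$ is real analytic. The
measure $\nu P_\theta$ is positive and has a density in $\HH$, so that
$e^{-j\Lambda(\theta)}\nu P_\theta^j1$ has a positive limit. This is \eqref{e:Lambda} for
integer $t$; by \eqref{e:Z}, a time step of length at most one changes the expectation
by a bounded factor. Analytic perturbation theory also gives
$j^{-1}\log\mu P^j_\theta1\to\Lambda(\theta)$ uniformly in a complex neighbourhood of $0$,
so the Hessians converge. Finally, \eqref{e:growth} follows from
$|Z(t)-\sigma\beta(t)|\le2\|v\|_\infty t$.
\end{proof}

\subsection{Bounds on the velocity and reduction to the stationary case}

Solving the second equation in \eqref{e:sys}, we see that $y(t)-e^{-t}y(0)$ differs by at
most $\|v\|_\infty$ from the Ornstein--Uhlenbeck process
$\sigma\int_0^te^{s-t}d\beta(s)$. Letting $t\to\infty$ shows that $y$ has Gaussian tails
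under $\mu$. For both kinds of initial condition, and for $N\ge1$ and $r\ge0$, we get
\begin{equation}\label{e:y}
\sup_t\E|y(t)|^p\le C\;,\qquad\PP\Bigl(\sup_{t\le N}|y(t)|>r\Bigr)\le CNe^{-cr^2}\;.
\end{equation}
From \eqref{e:Z} we also have, for all $s,r\ge0$,
\begin{gather}
x(t)-\bar vt=Z(t)+x(0)+y(0)-y(t)\;,\label{e:xZ}\\
\PP\Bigl(\sup_{s\le t\le s+r}|Z(t)-Z(s)|>Cr\Bigr)\le Ce^{-cr}\;.\label{e:osc}
\end{gather}

\begin{lemma}\label{l:couple}
A solution $x$ with deterministic initial condition can be coupled with the stationary
solution $x'$ so that $\sup_{t\ge0}|x(t)-x'(t)|$ has an exponential tail.
\end{lemma}

\begin{proof}
By Goldstein's theorem \cite{Gol}, two random sequences in a Polish space can be coupled
so that, for every $j$, the probability that they differ at some index $i\ge j$ is the
total variation distance between the laws of their tails from $j$ onwards. Apply this
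to the successive unit pieces of the paths $\xi$ and $\xi'$. By \eqref{e:mix}, with
probability at least $1-Ce^{-cj}$ we have $y=y'$ on $[j,\infty)$, and then $x-x'$ is
constant on that interval. By \eqref{e:y}--\eqref{e:osc},
$\sup_{t\le j}|x(t)-x'(t)|\le Cj$ outside an event of probability $Ce^{-cj}$.
\end{proof}

\subsection{Comparison processes and the effective diffusivity}

Call $(U,b)$ \emph{admissible} if $U$ is a Lipschitz function on $\T^n$, $b\in\R^n$, and
$b\cdot\nabla U=0$ a.e. Let $\rho_U$ be the probability density on $\T^n$ proportional to
$e^{-2U/\sigma^2}$. Denote by $\QQ_{U,b}$ the law of \eqref{e:sys} with drift
$b-\nabla U$ and initial law $\rho_U\,dx\otimes N(b,\frac{\sigma^2}2I)$. This initial law
has a positive density in $\HH$. By Girsanov's theorem, $\QQ_{U,b}$ is equivalent to
$\PP_\mu$ on bounded time intervals.

\begin{lemma}\label{l:Q}
The law $\QQ_{U,b}$ is stationary, and it is the image of $\QQ_{U,0}$ under
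$(x(t),y(t))\mapsto(x(t)+bt,y(t)+b)$. On $[0,L]$, the law $\QQ_{U,0}$ is invariant under
the reversal $(x(t),y(t))\mapsto(x(L-t),-y(L-t))$.
\end{lemma}

\begin{proof}
For smooth $U$ and $b=0$, these are the classical properties of equilibrium Langevin
dynamics. For Lipschitz $U$, take mollifications $U_j$. The initial laws converge in
total variation. For a common initial law, the relative entropy on $[0,L]$ of the
dynamics for $U$ with respect to that for $U_j$ is
$\frac1{2\sigma^2}\E\int_0^L|\nabla U-\nabla U_j|^2(x(t))\,dt$. It tends to zero by
dominated convergence, since $x(t)$ has a density. So the path laws converge in total
variation, and both properties pass to the limit. The statements for general $b$ follow
from $U(x+bt)=U(x)$.
\end{proof}

Define the corrector $\chi(\xi)=\int_0^\infty\E_\xi[v(x(t))-\bar v]\,dt$. By
\eqref{e:mix}, $|\chi|\le Cg$. Hence $\chi$ is square integrable for every measure with a
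density in $\HH$. By the Markov property, under $\PP_\mu$ the processes
\[
M(t)=Z(t)+\chi(\xi(t))-\chi(\xi(0))\;,\qquad M'(t)=M(t)-\sigma\beta(t)
\]
are square integrable martingales with stationary increments. Their covariances are
therefore linear in $t$; call them $t\KK^2$ and $t\Gamma$. The differences $M(t)-Z(t)$
are bounded in $L^2$. In view of \eqref{e:xZ}, Lemma~\ref{l:couple} and
Proposition~\ref{p:spec}, this matrix $\KK^2$ is the limit of
$t^{-1}\operatorname{Cov}x(t)$ and equals $D^2\Lambda(0)$.

\begin{lemma}\label{l:nondeg}
The matrix $\KK^2$ is positive definite. If $k\cdot\Gamma k=0$, then $k\cdot v$ is
constant.
\end{lemma}

\begin{proof}
If $k\cdot\KK^2k=0$, the identity $k\cdot M(1)=0$ between path functionals holds
$\PP_\mu$-a.s., and hence $\QQ_{0,b}$-a.s. Take expectations under $\QQ_{0,b}$. The terms
in $\chi$ cancel by stationarity, leaving $k\cdot(b-\bar v)=0$. Since $b$ is arbitrary,
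$k=0$.

If $k\cdot\Gamma k=0$, take in the same way the expectation of $k\cdot M'(1)=0$ under
$\QQ_{U,0}$. This gives $\int k\cdot(v-\bar v)\rho_U\,dx=0$. Every smooth positive
probability density is of the form $\rho_U$, so $k\cdot v=k\cdot\bar v$ a.e.
\end{proof}

\subsection{Estimates on weighted increments}

The next lemma is a time-dependent version of the spectral method of Nagaev and
Guivarc'h. Its point is that the bound involves only the $L^2$ norm of the weight, and
not the length of its support.

\begin{lemma}\label{l:cum}
There are $r,C>0$ with the following property. Let $a\colon[0,\infty)\to\R^n$ be
measurable with bounded support and $|a|\le1$. Put $A^2=\int|a|^2dt$ and
$S=\int a\cdot dZ$. Then $\E_\mu e^{wS}=e^{\psi(w)}$ on the complex disc $|w|\le r$,
where $\psi$ is analytic and $|\psi(w)|\le CA^2|w|^2$.
\end{lemma}

\begin{proof}
Let $\alpha_j^2=\int_j^{j+1}|a|^2dt\le1$ and $S_j=\int_0^1a(j+t)\cdot dZ(t)$. Under every
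$\PP_\xi$ we have $|S_j|\le\alpha_j(2\|v\|_\infty+\sigma|G|)$ with $G$ standard normal.
Also $\E_\mu S_j=0$. Write $P+R_j$ for the operator $P_F$ with $F=e^{wS_j}$. For
$|w|\le1$, Lemma~\ref{l:HS} and Taylor's formula give
\begin{equation}\label{e:R}
\|R_j\|\le C|w|\alpha_j\;,\qquad|\mu(R_j1)|\le C|w|^2\alpha_j^2\;.
\end{equation}
If $a$ is supported in $[0,J]$, then $\E_\mu e^{wS}=\mu(P+R_0)\cdots(P+R_{J-1})1$.

By \eqref{e:mix}, there is $q<1$ such that $\|\nu\|_0=\sup_jq^{-j}\|\nu P^j\|$ is an
equivalent norm on $\{\nu\in\HH^*:\nu(1)=0\}$. It satisfies
$\|\nu P\|_0\le q\|\nu\|_0$. Starting from $\nu_0=0$, define recursively
\[
\lambda_j=1+(\mu+\nu_j)R_j1\;,\qquad
\mu+\nu_{j+1}=\lambda_j^{-1}(\mu+\nu_j)(P+R_j)\;,
\]
so that $\nu_j(1)=0$ for all $j$. Suppose that $\|\nu_j\|_0\le1$ and that $|w|\le r$ with
$r$ small. Then $|\lambda_j-1|\le C|w|\alpha_j\le\frac12$, and
\[
\nu_{j+1}=\nu_jP+(\lambda_j^{-1}-1)(\mu+\nu_jP)+\lambda_j^{-1}(\mu+\nu_j)R_j\;.
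\]
It follows that $\|\nu_{j+1}\|_0\le q\|\nu_j\|_0+C|w|\alpha_j$, which is at most $1$ if
$Cr\le1-q$. By induction the recursion is well defined, and
$\|\nu_j\|_0\le C|w|\sum_{i<j}q^{j-1-i}\alpha_i$. Using both parts of \eqref{e:R}, we
obtain
\[
|\lambda_j-1|\le C|w|^2\alpha_j\Bigl(\alpha_j+\sum_{i<j}q^{j-1-i}\alpha_i\Bigr)\;.
\]
By Young's convolution inequality, the sum over $j$ is at most $C|w|^2A^2$. Since
$\E_\mu e^{wS}=\prod_{j<J}\lambda_j$, we can take $\psi=\sum_{j<J}\log\lambda_j$.
\end{proof}

Cumulant bounds imply transport bounds, see \cite{Zai}. We include a derivation of the
form that we need.

\begin{lemma}\label{l:quant}
Let $Y$ have mean $0$, variance $1$ and cumulants
$|\kappa_m(Y)|\le(m-2)!\,\Delta^{2-m}$ for $m\ge3$. If $\Delta$ exceeds a universal
constant, then $\WW_p(\operatorname{Law}Y,N(0,1))\le C/\Delta$, where $C$ depends only
on $p$.
\end{lemma}

\begin{proof}
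Let $G$ be standard normal and $\Psi(t)=\PP(G\ge t)$. By the Cram\'er--Statulevi\v cius
theorem \cite[Thm~2.1]{DJS}, for $0\le t\le c\Delta$,
\[
\PP(Y\ge t)=e^{O(t^3/\Delta)}\,\Psi(t)\bigl(1+O((1+t)/\Delta)\bigr)\;,
\]
with universal constants. The same holds for $-Y$. After decreasing $c$, we thus have
\begin{equation}\label{e:cramer}
\bigl|\log\PP(Y\ge t)-\log\Psi(t)\bigr|\le C(1+|t|^3)/\Delta\;,\qquad-1\le t\le c\Delta\;.
\end{equation}
Realize $Y$ as $q(G)$ with $q$ non-decreasing. Let $B$ be a large constant, let
$0\le u\le c'\Delta$, and put $\eta=B(1+u^2)/\Delta$. If $c'$ is small and $\Delta$ is
large, depending on $B$, then $\eta\le(1+u)/2$ and $u\pm\eta\in[-1,c\Delta]$. For
$t\ge-1$ one has $-(\log\Psi)'(t)\ge c(2+t)$. Hence $\log\Psi$ decreases by at least
$cB(1+u^3)/\Delta$ on each of $[u-\eta,u]$ and $[u,u+\eta]$. For $B$ large this exceeds
the error in \eqref{e:cramer}, so that
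\[
\PP(Y\ge u+\eta)<\Psi(u)<\PP(Y\ge u-\eta)\;.
\]
This forces $|q(u)-u|\le\eta$. Arguing likewise for $-Y$, we get
$|Y-G|\le B(1+G^2)/\Delta$ on the event $|G|\le c'\Delta$. The complement has probability
at most $2e^{-c\Delta^2}$, and the cumulant bounds imply $\E|Y|^{2p}\le C$. The
Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:rigid}}\label{s:rigid}

We bound $\Lambda$ from below by testing it against the processes $\QQ_{U,b}$. This is
the usual entropy bound of Donsker--Varadhan theory; bounds on the current fluctuations
of a one-dimensional underdamped particle are derived from a variational principle of
this kind in \cite{FPS}.

Let $(U,b)$ be admissible and let $\nu$ be the initial law of $\QQ_{U,b}$. On $[0,L]$, the
relative entropy of $\QQ_{U,b}$ with respect to $\PP_\nu$ is
$\frac L{2\sigma^2}\int|b-\nabla U-v|^2\rho_U\,dx$, by Girsanov's theorem and
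stationarity. The mean of $Z(L)$ under $\QQ_{U,b}$ is $L(b-\bar v)$. Jensen's inequality
and \eqref{e:Lambda} then give
\begin{equation}\label{e:DV}
\Lambda(\theta)\ge\theta\cdot(b-\bar v)-\frac1{2\sigma^2}\int|b-\nabla U-v|^2\rho_U\,dx\;.
\end{equation}

Assume that $\Lambda$ is a quadratic form. By \eqref{e:growth} it equals
$\frac12\sigma^2|\theta|^2$, and so $\KK^2=\sigma^2I$. Choose
$\theta=(b-\bar v)/\sigma^2$ in \eqref{e:DV} to get
$|b-\bar v|^2\le\int|b-\nabla U-v|^2\rho_U\,dx$. Put $w=v-\bar v$. Expanding the square
and using $\int\nabla U\,\rho_U\,dx=0$, we find that every admissible pair satisfies
\begin{equation}\label{e:key}
2(b-\bar v)\cdot\int w\,\rho_U\,dx\le\int|w+\nabla U|^2\rho_U\,dx\;.
\end{equation}

\medskip\noindent\emph{Step 1: $w$ is a gradient.}
If $(U,b)$ is admissible, so is $(U,Rb)$ for all $R\in\R$. The right side of
\eqref{e:key} does not depend on $R$, so $b\cdot\int w\rho_U\,dx=0$. The choice $U=0$
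gives $\int w\,dx=0$. Now let $m\in\mathbb Z^n\setminus\{0\}$ and $b\perp m$, and choose
$U$ such that $\rho_U=1+\frac12\cos(2\pi m\cdot x+\phi)$. This pair is admissible for
every phase $\phi$, whence $b\cdot\hat w(m)=0$. Thus each Fourier coefficient $\hat w(m)$
is a multiple of $m$. It follows that $w=-\nabla V$ for some $V\in H^1(\T^n)$, and $V$ is
Lipschitz because $w$ is bounded.

\medskip\noindent\emph{Step 2: $(V,\bar v)$ is admissible.}
Take $b=0$ and $U=V+\delta\varphi$ with $\varphi$ smooth. Then
$w+\nabla U=\delta\nabla\varphi$, and \eqref{e:key} becomes
\[
-2\delta\int\bar v\cdot\nabla\varphi\,\rho_U\,dx\le\delta^2\int|\nabla\varphi|^2\rho_U\,dx\;.
\]
Letting $\delta\to0$ from both sides, we get
$\int\bar v\cdot\nabla\varphi\,\rho_V\,dx=0$ for all $\varphi$. Hence
$\bar v\cdot\nabla V=0$ a.e. By Lemma~\ref{l:Q} and the uniqueness of $\mu$, we conclude
that $\PP_\mu=\QQ_{V,\bar v}$.

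\medskip\noindent\emph{Step 3: a potential lowers the diffusivity.}
We use a classical parity argument, cf.\ \cite{DFGW}. By \eqref{e:sys},
\[
\sigma\beta(L)=I_1+I_2+y(L)-y(0)\;,\qquad
I_1=\int_0^L(y-\bar v)\,dt\;,\quad I_2=\int_0^L\nabla V(x)\,dt\;.
\]
In the frame moving with velocity $\bar v$ the process has law $\QQ_{V,0}$. Under the
reversal of Lemma~\ref{l:Q}, $I_1$ changes sign and $I_2$ does not. Therefore
$\E_\mu I_1\otimes I_2=0$. Both $I_1-M(L)$ and $I_2+M'(L)$ are bounded in $L^2$, uniformly
in $L$. Taking covariances, dividing by $L$ and letting $L\to\infty$, we obtain
\begin{equation}\label{e:sum}
\sigma^2I=\KK^2+\Gamma\;.
\end{equation}
Hence $\Gamma=0$, and $v$ is constant by Lemma~\ref{l:nondeg}. Conversely, if $v$ is
constant then $Z=\sigma\beta$ and $\Lambda$ is quadratic. This proves the first
assertion.

\medskip
If $v$ is not constant, the real analytic function
$\Lambda(\theta)-\frac12\theta\cdot\KK^2\theta$ does not vanish identically. One of the
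homogeneous terms of its Taylor series at $0$ is then non-zero, and this polynomial
vanishes on $\EE$.

Finally, let $v=-\nabla V$. Then $\PP_\mu=\QQ_{V,0}$ and $\bar v=0$, so \eqref{e:sum}
holds. If $k\in\EE$, then $k\cdot\KK^2k=\sigma^2|k|^2$ by \eqref{e:growth}. Thus
$k\cdot\Gamma k=0$, and $k\cdot v$ is constant, hence zero. Conversely, $k\cdot v=0$
implies $k\cdot Z=\sigma k\cdot\beta$, so that $k\in\EE$. \qed

\begin{remark}\label{r:example}
Rigidity fails for individual projections. Let $n=2$, $k=(1,1)$ and
$v(x)=(f(x_1),f(x_1))$, where $f$ is the derivative of a non-constant smooth periodic
function. Then $(x_1,y_1)$ is an equilibrium Langevin process, and $\bar v=0$. Work under
$\PP_\mu$. Reversing the noise that drives the reversed process in Lemma~\ref{l:Q}, we
see that
\[
\sigma\tilde\beta(t)=\int_0^t\bigl(y_1+f(x_1)\bigr)\,ds-y_1(t)+y_1(0)
\]
defines a standard Brownian motion $\tilde\beta$. It is independent of $\beta_2$, and
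\[
k\cdot Z(t)=\sigma\tilde\beta(t)+\sigma\beta_2(t)+2\bigl(y_1(t)-y_1(0)\bigr)\;.
\]
By H\"older's inequality and the Gaussian tails of $y_1$, we get
$\Lambda(sk)=\sigma^2s^2$. So $k\in\EE$, although $k\cdot v=2f$ is not constant. By
\eqref{e:y} and Theorem~\ref{t:main}(iii), this projection converges at the exact rate
$\eps|\log\eps|^{1/2}$, while the full path converges at the rate $\eps|\log\eps|$.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Put $N=T/\eps^2$ and $\tilde x(t)=x(t)-\bar vt$. By Brownian scaling, $\WW_p(\mu_\eps,\mu_0)$
is $\eps$ times the distance between the laws of $\tilde x$ and $\KK W$ on $[0,N]$. The
same is true for the other two distances. By Lemma~\ref{l:couple}, it suffices to prove
the upper bounds for the stationary solution.

\subsection{The weak Wasserstein distance}

A functional $\ell$ of norm at most one on $C([0,N],\R^n)$ is an $\R^n$-valued measure of
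total variation at most one. Put $a(t)=\ell([t,N])$ for $t\le N$, and $a(t)=0$ for $t>N$.
Then $|a|\le1$, and
\[
S:=\int Z\cdot d\ell=\int_0^Na\cdot dZ\;.
\]
The variable $\ell(\KK W)$ is centred Gaussian with variance
$s^2=\int a\cdot\KK^2a\,dt$. By \eqref{e:xZ}, \eqref{e:y} and Minkowski's inequality,
$\|\ell(\tilde x)-S\|_{L^p}\le C$. We must therefore show that
\begin{equation}\label{e:goal}
\WW_p\bigl(\operatorname{Law}S,N(0,s^2)\bigr)\le C\;,
\end{equation}
uniformly in $\ell$ and $N$.

Let $A^2=\int|a|^2dt$ and $d^2=\E S^2$; recall that $\E S=0$. Since $\KK^2$ is positive
definite, $cA\le s\le CA$. The processes $M$ and $\KK W$ have the same covariance
function, so $\|\int M\cdot d\ell\|_{L^2}=s$. Consequently
\begin{equation}\label{e:ds}
|d-s|\le\Bigl\|\int(Z-M)\cdot d\ell\Bigr\|_{L^2}\le2\|\chi\|_{L^2(\mu)}\;.
\end{equation}
Fix a large constant $A_0$. If $A\le A_0$, Lemma~\ref{l:cum} gives $\E e^{\pm rS}\le C$.
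Both laws in \eqref{e:goal} then have bounded $p$-th moments, and \eqref{e:goal} holds.
If $A>A_0$, then $d\ge cA$ by \eqref{e:ds}. Lemma~\ref{l:cum} and Cauchy's estimates
yield
\[
|\kappa_m(S/d)|\le C\,m!\,r^{-m}d^{2-m}\le(m-2)!\,(cd)^{2-m}\;,\qquad m\ge3\;.
\]
Lemma~\ref{l:quant}, with $\Delta=cd$, shows that
$\WW_p(\operatorname{Law}S,N(0,d^2))\le C$. Together with \eqref{e:ds}, this proves
\eqref{e:goal}.

For the lower bound, allow either initial condition, and take
$\ell(f)=\frac12(f_1(h)-f_1(0))$ with $h>0$ small. By \eqref{e:y},
$\E|\ell(\tilde x)|\le Ch$, whereas $\E|\ell(\KK W)|\ge c\sqrt h$. For a suitable fixed
$h$, these two numbers differ by a positive constant. This proves (i).

\subsection{Upper bounds on path space}

We construct a coupling such that, for all $N\ge2$ and $r\ge0$,
\begin{equation}\label{e:kmt}
\PP\Bigl(\sup_{t\le N}|\tilde x(t)-\KK W(t)|>C\log N+r\Bigr)\le Ce^{-cr}\;.
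\end{equation}
We rely on the following result of Bashtova and Shashkin \cite[Cor.~1]{BS}. Let
$(\eta_i,t_i)_{i\ge1}$ be i.i.d.\ in $\R^n\times(0,\infty)$, and suppose that $|\eta_1|$
and $t_1$ have a finite exponential moment. Let $Y(t)$ be the sum of those $\eta_i$ for
which $t_1+\dots+t_i\le t$. Then there are a vector $\varkappa$, a non-negative symmetric
matrix $\Sigma$, and a coupling with a standard Brownian motion $W$ such that, for
$N\ge1$ and $r>0$,
\begin{equation}\label{e:BS}
\PP\Bigl(\sup_{t\le N}|Y(t)-\varkappa t-\Sigma W(t)|\ge C\log N+r\Bigr)\le Ce^{-cr}\;.
\end{equation}

\medskip\noindent\emph{Minorization.}
Let $\hat P$ be the time-one kernel of $(x,y)$ on $\R^{2n}$. Each
$\hat P(\zeta,\cdot)$ is equivalent to Lebesgue measure. By the existence theorem for
small sets of irreducible chains \cite[Thm~5.2.2]{MT}, there are a set $A$ of positive
Lebesgue measure, an integer $m\ge1$ and a non-zero measure $\nu'$ such that
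$\hat P^m(\zeta,\cdot)\ge\nu'$ for all $\zeta\in A$. Let $\nu$ be a normalized
restriction of $\nu'$ to a bounded set, and put $h=m+1$. If $\hat P^0$ is the Gaussian
kernel for $v=0$, then Girsanov's theorem and the Cauchy--Schwarz inequality give
$\hat P(\zeta,A)\ge c\hat P^0(\zeta,A)^2$. This is bounded below on compact sets. For
every $R$ there is thus $\delta\in(0,1)$ such that
\begin{equation}\label{e:minor}
\hat P^h\bigl((x,y),\cdot\bigr)\ge\delta\nu\qquad\text{for }x\in[0,1]^n,\ |y|\le R\;.
\end{equation}
We have $\E_\xi|y(h)|\le e^{-h}|y|+C_1$ for some constant $C_1$. Fix $R$ so large that
the right side is at most $|y|/2$ whenever $|y|>R$.

\medskip\noindent\emph{Regeneration.}
We apply Nummelin's splitting \cite{Num} in a way which commutes with integer
translations of $x$. At each time $jh$ with $|y(jh)|\le R$, toss a coin with success
probability $\delta$. On success, let the state at time $(j+1)h$ be
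$(\lfloor x(jh)\rfloor,0)$ plus an independent sample of $\nu$. On failure, use the
residual kernel in \eqref{e:minor}, translated by $\lfloor x(jh)\rfloor$. If
$|y(jh)|>R$, use $\hat P^h$. Finally, fill in the path between the times $jh$ according
to its conditional law given the endpoints. The resulting process has the correct law.

Let $T_0<T_1<\cdots$ be the times $(j+1)h$ that follow a success, and put
$m_i=\lfloor x(T_i-h)\rfloor\in\mathbb Z^n$. The variable $(x(T_i)-m_i,y(T_i))$ has law
$\nu$. It is independent of the states at the times $jh<T_i$ and of the coins tossed at
those times, and these determine $(m_l,T_l)_{l\le i}$. By periodicity, the pairs
\[
t_i=T_i-T_{i-1}\;,\qquad\eta_i=m_i-m_{i-1}-\bar vt_i\;,\qquad i\ge1\;,
\]
are therefore i.i.d.

Let $\tilde P$ be the one-step kernel of this chain killed at the first success, and let
$\mathcal V=B+|y|$ with $B=2(R+C_1)/\delta$. Then
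$\tilde P\mathcal V\le B+|y|/2$ for $|y|>R$, and
$\tilde P\mathcal V\le(1-\delta)B+R+C_1=(1-\delta/2)B$ for $|y|\le R$. Hence
$\tilde P\mathcal V\le\lambda\mathcal V$ for some $\lambda<1$, so $T_0$ and $t_1$ have
exponential tails. Since $\nu$ has bounded support, \eqref{e:xZ} gives
\begin{equation}\label{e:tele}
\bigl|\eta_1+\dots+\eta_i-Z(T_i)+Z(T_0)\bigr|\le C\qquad\text{for all }i\ge0\;.
\end{equation}
In particular, for $r\ge1$,
\[
\PP(|\eta_1|>Cr)\le\PP(T_1>r)+\PP\Bigl(\sup_{t\le r}|Z(t)|>C'r\Bigr)\le Ce^{-cr}
\]
by \eqref{e:osc}. So \eqref{e:BS} applies.

\medskip\noindent\emph{Comparison.}
Let $r\ge1$. Outside an event of probability $CNe^{-cr}$, we have $T_0\le r$, we have
$t_i\le r$ for all $i\le N+1$, and $Z$ oscillates by at most $Cr$ on $[j,j+r+1]$ for each
integer $0\le j\le N$. Given $t\le N$, let $i\le N$ be the last index with
$T_i-T_0\le t$. Off the exceptional event, $|t-T_i|\le r$, and \eqref{e:tele} gives
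$|Z(t)-Y(t)|\le Cr$. Combining this with \eqref{e:BS}, \eqref{e:xZ} and \eqref{e:y}, we
obtain \eqref{e:kmt} with $\varkappa t+\Sigma W(t)$ in place of $\KK W(t)$. In particular
$\|\tilde x(N)-\varkappa N-\Sigma W(N)\|_{L^2}=O(\log N)$. Comparing means and
covariances as $N\to\infty$ shows that $\varkappa=0$ and $\Sigma=\KK$. This proves
\eqref{e:kmt}, and with it the upper bounds $C\eps|\log\eps|$ in (ii) and (iii).

If $k\cdot v$ is constant, then $k\cdot Z=\sigma k\cdot\beta$ and
$k\cdot\KK^2k=\sigma^2|k|^2$. The upper bound $C\eps|\log\eps|^{1/2}$ in (iii) then
follows from \eqref{e:xZ} and \eqref{e:y}. For constant $v$, the identity
$Z=\sigma\beta$ gives the corresponding bound in (ii).

\subsection{Lower bounds on path space}

Fix a unit vector $k$. In each of the two arguments below we exhibit a functional of
$k\cdot f$, Lipschitz for the supremum norm with a constant independent of $N$, which
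concentrates around different values for $f=\tilde x$ and for $f=\KK W$. The resulting
bounds hold for every coupling.

First let $h>0$ be small, and put
\[
F(f)=\max_{1\le j\le N/h}\bigl|k\cdot\bigl(f(jh)-f((j-1)h)\bigr)\bigr|\;.
\]
With probability tending to one, $F(\tilde x)\le Ch\sqrt{\log N}$ by \eqref{e:y}, and
$F(\KK W)\ge c\sqrt{h\log N}$, the latter being a maximum over independent Gaussian
variables. The constants do not depend on $h$. Choosing $h$ small, we get
$\WW_1(\mu_\eps^k,\mu_0^k)\ge c\eps|\log\eps|^{1/2}$ for every $v$ and every $k$.

Now let $k\notin\EE$, and choose $\theta=sk$ with
$\Lambda(\theta)\ne\frac12\theta\cdot\KK^2\theta$. As in \cite{Bar,ER}, we look at
increments over logarithmic windows. In place of their maximum we use a free energy,
as in the high temperature phase of the random energy model \cite{Der}. Put
$J=\lfloor\sqrt N\rfloor$ and $L=\lfloor\kappa\log N\rfloor$, with $\kappa>0$ to be
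chosen, and define
\[
F(f)=\log\Bigl(\frac1J\sum_{j=0}^{J-1}e^{\theta\cdot(f(jJ+L)-f(jJ))}\Bigr)\;.
\]
For large $N$ all the windows lie in $[0,N]$, and
\begin{equation}\label{e:lip}
|F(f)-F(f')|\le2|s|\sup_{t\le N}\bigl|k\cdot(f(t)-f'(t))\bigr|\;.
\end{equation}

Consider $f=Z$ under $\PP_\mu$, and call the $J$ summands $Y_j$. They have a common law.
By the Markov property and \eqref{e:mix}, their joint law is within
$CJe^{-c(J-L)}=o(1)$, in total variation, of the law of $J$ independent copies. Jensen's
inequality gives $\E Y_0\ge1$, and \eqref{e:Z} gives $\E Y_0^2\le e^{C_\theta L}$. For
$\kappa$ small, the latter is at most $N^{1/4}=o(J)$. Chebyshev's inequality for the
independent copies then shows that $\sum_jY_j/(J\,\E Y_0)\to1$ in probability. By
\eqref{e:Lambda}, $F(Z)/L\to\Lambda(\theta)$ in probability. Using \eqref{e:xZ},
\eqref{e:y}, \eqref{e:lip} and Lemma~\ref{l:couple}, we deduce that for either initial
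condition
\[
F(\tilde x)/L\to\Lambda(\theta)\quad\text{in probability.}
\]
For $f=\KK W$ the summands are independent. After decreasing $\kappa$ if necessary, the
same argument gives $F(\KK W)/L\to\frac12\theta\cdot\KK^2\theta$ in probability. By
\eqref{e:lip}, in every coupling,
\[
\sup_{t\le N}\bigl|k\cdot(\tilde x(t)-\KK W(t))\bigr|
\ge\frac{|\Lambda(\theta)-\frac12\theta\cdot\KK^2\theta|}{4|s|}\,L
\]
with probability $1-o(1)$, where the error depends only on the two marginal laws. Hence
$\WW_1(\mu^k_\eps,\mu_0^k)\ge c\eps|\log\eps|$. This completes the proof of (iii).

Finally, $\WW_p(\mu_\eps,\mu_0)\ge\WW_1(\mu_\eps^k,\mu_0^k)$ for every unit vector $k$. If
$v$ is not constant, Theorem~\ref{t:rigid} provides a unit vector $k\notin\EE$. Both lower
bounds in (ii) follow. \qed

\section{Conclusions}\label{s:concl}

For every bounded periodic drift, and in every dimension, we have found the exact order
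of convergence in the homogenization of \eqref{e:main}, both in the Wasserstein distance
on path space and in its weak version. The weak distance is of order $\eps$. The strong
distance carries a logarithmic factor, whose exponent is $\frac12$ for constant drifts
and $1$ for all others.

Two finer questions are not answered here. We have not shown that
$\WW_p(\mu_\eps,\mu_0)/(\eps|\log\eps|)$ converges, and our constants are not optimal.
Also, for a non-gradient drift and an exceptional direction $k\in\EE$ in which $k\cdot v$
is not constant, we have only located the rate of the projection between
$\eps|\log\eps|^{1/2}$ and $\eps|\log\eps|$. Remark~\ref{r:example} suggests that the
first of these is always the right one.

\end{document}
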